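\documentclass[a4paper,10pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{cor}[equation]{Corollary}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{problem}[equation]{Problem}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\wY}{\widetilde Y}
\newcommand{\cC}{\mathcal C}
\DeclareMathOperator{\MC}{MC}
\DeclareMathOperator{\MCC}{MCC}
\DeclareMathOperator{\Ker}{Ker}

\title{Nielsen numbers and minimum numbers for maps\\ from spheres to arbitrary manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Koschorke expressed the Nielsen coincidence numbers of most pairs of maps $S^m\to Y^n$ by Hopf--Ganea invariants, and found the minimum numbers $\MCC$ and $\MC$ when $Y$ is a spherical space form. We determine all these numbers for every target manifold. The minimum numbers depend on a desuspension of the Hopf--Ganea invariant, and this desuspension is really needed. There are maps with vanishing Nielsen numbers which cannot be deformed off a point, already when $m=2n-2$, and the difference $\MCC-N^{\#}$ is unbounded.

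We also answer Koschorke's question whether $\MC=\MCC$ whenever $\MC$ is finite. This is true if the domain is a sphere or if $m\le 2n-3$. For $m=2n-2$ and other domains, $\MC$ can be any positive integer while $\MCC=1$.
\end{abstract}

\section{Introduction}

Let $f_1,f_2\colon X^m\to Y^n$ be maps of connected smooth manifolds without boundary, with $X$ compact. Among the coincidence sets of all pairs homotopic to $(f_1,f_2)$, let $\MC(f_1,f_2)$ be the least number of points and $\MCC(f_1,f_2)$ the least number of path components. In \cite{K} Koschorke bounds these numbers by a sequence of Nielsen numbers
\begin{equation}
\MC\ \ge\ \MCC\ \ge\ N^{\#}=N_0\ \ge\ N_1\ \ge\ \dots\ \ge\ N_\infty .
\end{equation}
Here $N_r$ counts the Nielsen classes which contribute nontrivially to the bordism class $\omega_r(f_1,f_2)$ of the coincidence data in $X\times\R^r$.

For $X=S^m$, his main theorem \cite[1.11]{K} computes $N_r$ by Hopf--Ganea invariants. It omits the simply connected closed targets with the fixed point property, and in general it does not give the minimum numbers. These are known for spherical space forms \cite[1.28, 1.30]{K} and projective spaces \cite{K4}. The case $f_1\sim f_2$ is studied in \cite{K5}, and $\MCC=N_\infty$ holds whenever $m\le 2n-3$ \cite[1.10]{K1}. For general targets the results \cite[1.8, 1.11, 1.14]{K2} need further hypotheses: that one map is not coincidence producing, that a certain group $X_m(Y)$ vanishes, or that a suspension is injective. We shall need none of these.

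Let $m\ge2$ and $k:=\#\pi_1(Y)$. All the numbers vanish if $k=\infty$, if $Y$ is not compact, or if $m<n$. The remaining targets with $n\le2$ are $S^2$ and $\R\mathrm P(2)$, which are treated in \cite{K}. So assume that $Y$ is closed, $k<\infty$ and $m\ge n\ge3$.

Orient the universal cover $\wY$ and choose an $n$-ball $B\subset\wY$ with centre $*$. Put $W:=\wY\setminus\mathring B$, let $\alpha\colon S^{n-1}=\partial B\to W$ be the inclusion, and let $b\colon \wY\to \wY/W=S^n$ be the collapse. We use the homomorphisms
\begin{equation}
\pi_m(\wY)\xrightarrow{\ \delta\ }\pi_m(\wY,W)\xleftarrow{\ c\ }\pi_m(B,\partial B)=\pi_{m-1}(S^{n-1})\xleftarrow{\ \partial\ }\pi_m(\wY).
\end{equation}
The first two are induced by inclusions. The element $\partial u$ is the index of a vector field along $u$ with a single zero; up to sign, $\partial$ is the boundary homomorphism of the tangent sphere bundle. With the Hopf--Ganea invariant $H_{\cC}$ and the partial suspension $e$ of \cite[(1.9), (1.10)]{K}, put
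\begin{equation}
\deg_r(w):=\bigl(E^r(b\circ w),\ e^rH_{\cC}(w)\bigr),\qquad w\in\pi_m(\wY),\quad 0\le r\le\infty .
\end{equation}
Finally, let $P_k$ be the set of all $\beta\in\pi_{m-1}(S^{n-1})$ such that
\begin{equation}\label{Pk}
(\alpha+j_2+\dots+j_k)\circ\beta=j_2\circ\beta+\dots+j_k\circ\beta
\quad\text{in }\ \pi_{m-1}\Bigl(W\vee\bigvee_{i=2}^kS^{n-1}\Bigr),
\end{equation}
where the $j_i$ are the inclusions of the spheres. Thus $P_1=\Ker\alpha_*$. For $k\ge3$, projecting to $W$ and to two of the spheres shows that $\beta\in P_k$ if and only if $\alpha\circ\beta=0$ and all Hopf--Hilton invariants of $\beta$ vanish.

For an element $x$ of a group, write $|x|=0$ if $x=0$ and $|x|=1$ otherwise.

\begin{thm}\label{main}
Let $Y$ be a closed $n$-manifold with $k=\#\pi_1(Y)<\infty$, and let $m\ge n\ge3$. Given $f_1,f_2\colon S^m\to Y$, choose liftings $u,v\in\pi_m(\wY)$ and put $w:=v-u$.

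\smallskip\noindent\textup{(a)} For $0\le r\le\infty$,
\[
N_r(f_1,f_2)=(k-1)\,|\deg_rw|+|\deg_rw+(E^{r+1}\partial u,\,0)| .
\]
\textup{(b)} \textbf{Case $k=1$.} Here $\MCC(f_1,f_2)=|\delta w+c\,\partial u|$.

\textbf{Case $k=2$.} Here
\[
\MCC(f_1,f_2)=\begin{cases}
2&\text{if }\ \delta w\ne0\ \text{ and }\ \delta w+c\,\partial u\neq0;\\
0&\text{if }\ \delta w=0\ \text{ and }\ \partial u=0;\\
1&\text{otherwise.}\end{cases}
\]

\textbf{Case $k\ge3$.} Here $\partial\equiv0$ and $\MCC(f_1,f_2)=k\,|\delta w|$.

\smallskip\noindent\textup{(c)} If $\delta w\in c(P_k)$, then $\MC(f_1,f_2)=\MCC(f_1,f_2)$. Otherwise $\MC(f_1,f_2)=\infty$.
\end{thm}

Part (a) is a short step from \cite[\S4]{K} and \cite[5.7]{K4}. If $a$ is a fixed point free selfmap of $\wY$, it gives $(E^{r+1}\partial u,0)=\deg_r(u-a\circ u)$, and we recover \cite[1.11]{K}. Parts (b) and (c) go beyond that theorem; for $\wY=S^n$ they reduce to the results of \cite{K} on space forms. The vanishing of $\partial$ was proved in \cite[\S1]{K5} when $k$ is not a prime and $k>1$.

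\begin{cor}\label{wecken}
Let $k\ge2$. Then $\MCC\equiv N_0$ on pairs of maps $S^m\to Y$ if and only if both of the following hold:
\[
\textup{(W1)}\quad \Ker\deg_0=\Ker\delta,\qquad\qquad
\textup{(W2)}\quad \partial(\pi_m(\wY))\cap\Ker E=0 .
\]
\end{cor}

Condition (W2) is the Wecken condition of \cite[(1.29)]{K}. Its failures involve Kervaire invariants \cite{KR}; see also \cite{K6}. Condition (W1) is the vanishing of the group $X_m(Y)$ of \cite{K2}. It says that $N_0(*,f)=0$ only if $f$ can be deformed off a point. It holds for spherical space forms, for projective spaces, and for all $Y$ if $m\le 2n-3$. If it held always, $\delta$ could be replaced by Hopf--Ganea invariants for all $k\geq3$. We show that this is not so. We know of no earlier example with $X_m(Y)\neq0$.

\begin{thm}\label{roots}
In each of the following cases there are a closed $n$-manifold $Y$ with $\#\pi_1(Y)=k$ and a map $f\colon S^m\to Y$ such that
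\[
N_r(*,f)=0\ \text{ for all }r,\qquad\text{but}\qquad \MCC(*,f)=\MC(*,f)=k:
\]
\begin{enumerate}
\item[\textup{(i)}] $(m,n)=(30,16)$ and $k=1$;
\item[\textup{(ii)}] $m=2n$, $\ n\equiv2\ (4)$, $\ n\ge10$, and $k=1$;
\item[\textup{(iii)}] $(m,n)=(29,15)$ and $k\ge1$ arbitrary.
\end{enumerate}
\end{thm}

By (i), the range $m\le2n-3$ cannot be extended to $m=2n-2$, even for roots of maps defined on spheres. In (iii) the dimension $n$ is odd, so (W2) holds, and yet $\MCC-N_0$ is arbitrarily large.

Problem 1.35 of \cite{K} asks whether $\MC=\MCC$ whenever $\MC$ is finite. By Theorem \ref{main}(c) the answer is yes for $X=S^m$. It is also yes for every $X$ if $m\le 2n-3$ (Proposition \ref{stable}). One dimension higher it is no.

\begin{thm}\label{gap}
Let $n\ge5$, $n\ne8$, $n\not\equiv7\ (8)$, and let $Y=(S^1\times S^{n-1})\#(S^1\times S^{n-1})$. There is a closed manifold $X$ of dimension $2n-2$ such that, for every $l\ge1$, some pair $f_1,f_2\colon X\to Y$ satisfies
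\[
\MCC(f_1,f_2)=1\qquad\text{and}\qquad\MC(f_1,f_2)=l .
\]
For even $n$ one can take $X=(S^1\times S^{2n-3})\#(S^{n-1}\times S^{n-1})$.
\end{thm}

We do not decide the following questions about individual dimensions.

\begin{problem}
For which $n$ can (W1) fail when $m=2n-2$? Is there an analogue of Theorem \ref{gap} for $n=3,4,8$ and for $n\equiv7\ (8)$?
\end{problem}

\noindent\textbf{Conventions and notations.} From now on $m,n\ge3$. The letter $E$ denotes suspension, $\iota$ the identity map of a sphere, and $\sim$ free homotopy. Base points in simply connected spaces are suppressed. Numbers in references to \cite{K} are those of the arXiv version.

\section{The relative groups $\Pi_T$}

Obstruction theory for the pair $(Y\times Y,\,Y\times Y\setminus\text{diagonal})$ is classical; see e.g.\ \cite{FH}. We need a version which keeps the Nielsen classes apart. Until Lemma \ref{sphere}, $Y$ is arbitrary.

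Let $G$ be the group of covering transformations of $\wY$. For $g\in G$ and $\emptyset\ne T\subset G$ put
\[
\Delta_g:=\{(x,gx)\}\subset\wY^2,\qquad \cC_T:=\wY^2\setminus\bigcup_{g\in T}\Delta_g .
\]
The space $\cC_T$ is simply connected since $n\ge3$. The first projection makes $(\wY^2,\cC_T)$ a bundle pair over $\wY$ with fibre $(\wY,\wY\setminus T*)$. Hence
\[
\Pi_T:=\pi_m(\wY^2,\cC_T)\cong\pi_m(\wY,\wY\setminus T*).
\]
Let $\delta_T\colon\pi_m(\wY)\to\Pi_T$ be the natural map. For $g\in T$, a small ball around $g*$, oriented like $\wY$, has a boundary sphere $\iota_g$ and defines a homomorphism $c_g\colon\pi_{m-1}(S^{n-1})\to\Pi_T$. We call $c_g(\beta)$ a \emph{local class}. Its boundary is $\iota_g\circ\beta$. For $T=\{1\}$ we get back $\delta$ and $c$.

Consider $f=(f_1,f_2)\colon X\to Y^2$. Fix an $m$-ball $D\subset X$ and a lifting of $f|D$ to $\wY^2$. Suppose that a homotopy takes $f$ to a pair $f'$ whose coincidences all lie in $\mathring D$. Lifting the homotopy over $D$, we obtain a map $(D,\partial D)\to(\wY^2,\cC_G)$. We call its class in $\Pi_G$ an \emph{obstruction of $f$}.

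\begin{lem}\label{count}
$\MC(f_1,f_2)$ is the least $l$ such that some obstruction of $f$ is a sum of $l$ local classes. It is infinite if there is no such $l$.
\end{lem}

\begin{proof}
Suppose that $f'\sim f$ has $l$ coincidence points. Move them into $\mathring D$ by an isotopy of $X$. The resulting obstruction is the sum of the classes of the restrictions to small balls around these points, and each of these classes is local.

Conversely, any representative of an obstruction can be substituted for $f'|D$. Indeed, a homotopy of maps of pairs extends over an outer collar of $\partial D$ without creating coincidences there. A sum of $l$ local classes has a representative, made of $l$ cones, with exactly $l$ coincidence points.
\end{proof}

Now let $X=S^m$, let $G$ be finite and $Y$ closed, and let $u,v$ lift $f_1,f_2$. The Nielsen classes are the sets $(u,v)^{-1}(\Delta_g)$. Let $O_T(u,v)\in\Pi_T$ be the image of $(u,v)\in\pi_m(\wY^2)$. The complement of $\mathring D$ is a ball, so $O_G(u,v)$ is the only obstruction of $f$.

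\begin{lem}\label{sphere}
\textup{(i)} $O_T(u,v)=\delta_T(v-u)+c_1(\partial u)$, where the last term is omitted if $1\notin T$.

\textup{(ii)} $\Ker\delta_T=\Ker\delta$ for all $T$.

\textup{(iii)} For each $h\in T$ there is a homotopy equivalence
\[
\wY\setminus T*\ \simeq\ W\vee\bigvee_{g\in T\setminus\{h\}}S^{n-1}
\]
under which the $\iota_g$, $g\ne h$, are the inclusions of the spheres and $\iota_h=\alpha-\sum_{g\ne h}\iota_g$. In particular, every $c_g$ is injective if $\#T\ge2$.
\end{lem}

\begin{proof}
(i) Write $(u,v)=(0,v-u)+(u,u)$. The first summand lies in the fibre. In the second, push the second map along a short vector field with one zero. The resulting pair misses $\Delta_g$ for $g\neq1$, and meets $\Delta_1$ in one point with index $\partial u$.

(ii) A map which is not onto misses a ball, and an isotopy of $\wY$ moves the finite set $T*$ into this ball. So each kernel consists of the classes of nonsurjective maps.

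(iii) Move $T*$ into $\mathring B$. The punctured ball is homotopy equivalent, relative to $\partial B$, to the wedge of $\partial B$ with the spheres $\iota_g$, $g\ne h$. In it $\partial B$ represents $\sum_{g\in T}\iota_g$. For the last claim choose $h\neq g$. Then $\beta\mapsto\iota_g\circ\beta$ is injective, and hence so is $c_g$.
\end{proof}

\section{Computing Nielsen numbers and minimum numbers}

In this section we prove Theorem \ref{main} and Corollary \ref{wecken}.

\begin{proof}[Proof of Theorem \ref{main}\textup{(a)}]
We use two results of \cite{K}, neither of which needs a fixed point free map. By \cite[(4.1), (4.2)]{K}, the $k-1$ classes with $g\ne1$ are essential precisely if $\omega_r(*,w)\ne0$, and the remaining class is essential precisely if $\omega_r(u,u)+\omega_r(*,w)\neq0$. By \cite[2.16(a), 3.8]{K}, there is an isomorphism of the target group of $\omega_r$ which takes $\omega_r(*,w)$ to $\deg_rw$. When the coincidence manifold is framed by the second map minus the first, this isomorphism sends data with constant loops to their Pontryagin--Thom class in the first summand $\pi_{m+r}(S^{n+r})$.

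Suppose that a pair of maps to $\wY$ has a single coincidence point, of index $\beta$. After a small perturbation its coincidence manifold lies in a small ball, the loops can be contracted simultaneously, and the framed manifold represents $E\beta$. Therefore
\begin{equation}\label{local}
\text{the invariant $\omega_r$ of this pair corresponds to }(E^{r+1}\beta,\,0).
\end{equation}
This applies to $(u,u)$ with $\beta=\partial u$ (compare \cite[5.7]{K4}), and (a) follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}\textup{(b)}]
We have $\MCC\le k$ by \cite[1.2(iii)]{K2}. If $k=1$, the pair can be made coincidence free precisely if $O_G(u,v)=\delta w+c\,\partial u$ vanishes. So let $k\ge2$.

Suppose first that $\delta w\ne0$ and $\delta w+c\,\partial u\ne0$. By Lemma \ref{sphere}, $O_{\{g\}}(u,v)\neq0$ for all $g$. Thus every homotopic pair has $k$ nonempty Nielsen classes. These are disjoint and closed, so $\MCC=k$.

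Otherwise $O_{\{g\}}(u,v)=0$ for some $g$. Choose $h\ne g$ in $G$. The homeomorphism $(h,1)$ of $\wY^2$ carries $\Delta_g$ to $\Delta_{gh^{-1}}$, so $O_{\{gh^{-1}\}}(hu,v)=0$. As $gh^{-1}\neq1$, Lemma \ref{sphere}(i),(ii) gives $\delta_G(v-hu)=0$, and hence
\[
O_G(hu,v)=c_1(\partial(hu)).
\]
The pair $(hu,v)$ also lifts $(f_1,f_2)$. The map $c_1$ is injective, and $\partial(hu)=0$ if and only if $\partial u=0$, since $(hu)^*T\wY\cong u^*T\wY$. So Lemma \ref{count} yields
\begin{equation}\label{small}
\MC(f_1,f_2)=\MCC(f_1,f_2)=|\partial u|\qquad\text{if }\ \delta w=0\ \text{ or }\ \delta w+c\,\partial u=0 .
\end{equation}
This proves the formula stated for $k=2$, and proves it for all $k\ge2$ with $k$ in place of the value $2$.

It remains to show that $\partial\equiv0$ if $k\ge3$. Choose distinct elements $1,g,h$ of $G$ and put $T=\{1,g\}$. For any $u$, the pair $(u,hu)$ maps into $\Delta_h\subset\cC_T$. Thus $O_{\{g\}}(u,hu)=0$, which gives $\delta_T(hu-u)=0$. Then $0=O_T(u,hu)=c_1(\partial u)$, and $\partial u=0$ by Lemma \ref{sphere}(iii).
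\end{proof}

\begin{proof}[Proof of Theorem \ref{main}\textup{(c)}]
By Lemmas \ref{count} and \ref{sphere}(i), $\MC$ is finite precisely if
\begin{equation}\label{sum}
\delta_G(w)=\sum_{g\in G}c_g(\beta_g)\qquad\text{for suitable }\beta_g .
\end{equation}
In that case $\MC\le k$, since the term $c_1(\partial u)$ can be absorbed. If $\MCC=k$, it follows that $\MC=\MCC$. If $\MCC<k$, then either $\MCC=0$ or \eqref{small} applies, and again $\MC=\MCC$.

We show that \eqref{sum} is equivalent to $\delta w\in c(P_k)$. Use Lemma \ref{sphere}(iii) with $T=G$ and $h=1$, and put $j_g:=-\iota_g$ for $g\neq1$. The boundary of the right hand side of \eqref{sum} is
\begin{equation}\label{bdry}
\Bigl(\alpha+\sum_{g\ne1}j_g\Bigr)\circ\beta_1+\sum_{g\ne1}\iota_g\circ\beta_g .
\end{equation}

Assume \eqref{sum}. Filling in all punctures except $*$ gives $\delta w=c(\beta_1)$. Moreover \eqref{bdry} vanishes. Its projection to the $g$-th sphere shows that $\iota_g\circ\beta_g=-j_g\circ\beta_1$. Substituting this back, we obtain \eqref{Pk} for $\beta_1$.

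Conversely, let $\delta w=c(\beta_1)$ with $\beta_1\in P_k$. Define $\beta_g$ for $g\neq 1$ by $\iota_g\circ\beta_g=-j_g\circ\beta_1$. Then \eqref{bdry} vanishes, so $\sum c_g(\beta_g)=\delta_G(w')$ for some $w'\in\pi_m(\wY)$. Now $\delta w'=c(\beta_1)=\delta w$, and $\delta_Gw'=\delta_Gw$ by Lemma \ref{sphere}(ii). This is \eqref{sum}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{wecken}]
The pairs with $u=0$ show that (W1) is necessary, and those with $u=v$ show that (W2) is necessary. For $k\ge3$, (W1) is sufficient because $\partial\equiv0$.

Let $G=\{1,a\}$ and assume (W1) and (W2). The pair $(u,au)$ of maps to $\wY$ is coincidence free. Theorem \ref{main}, applied to the target $\wY$, therefore gives
\[
\delta w+c\,\partial u=\delta(v-au),\qquad \deg_0w+(E\partial u,0)=\deg_0(v-au).
\]
So by (W1), $N_0=2$ if and only if $\MCC=2$. If $N_0=0$, then $\deg_0w=0$ and $E\partial u=0$. Hence $\delta w=0$ and $\partial u=0$, that is, $\MCC=0$. Since $N_0\le\MCC\le2$, the two numbers always agree.
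\end{proof}

\section{Examples: roots which Hopf invariants do not detect}

In this section we prove Theorem \ref{roots}. We look for $\beta\in\pi_{m-1}(S^{n-1})$ such that
\begin{equation}\label{want}
E\beta=0,\qquad \beta\in P_k,\qquad c(\beta)\ne0 .
\end{equation}
This suffices. Indeed, $\alpha\circ\beta=0$, so $c(\beta)=\delta v$ for some $v\in\pi_m(\wY)$. As in Lemma \ref{count}, the pair $(*,v)$ of maps to $\wY$ is homotopic to one with a single coincidence point, of index $\beta$. Thus $\deg_rv=0$ by \eqref{local}. If $f$ is the projection of $v$ to $Y$, Theorem \ref{main} gives $N_r(*,f)=0$ and $\MC(*,f)=\MCC(*,f)=k$.

We first estimate the kernel of $c$. The description of the homotopy fibre used below goes back to Ganea \cite{G}. Let $\mathrm{ev}\colon\Sigma\Omega Y\to Y$ be the evaluation map.

\begin{lem}\label{kerc}
Let $Y$ be closed and simply connected, and let $m\le3n-5$. If $c(\beta)=0$, then $\beta=[\iota,\iota]\circ\gamma$ for some $\gamma\in\pi_{m-1}(S^{2n-3})=\pi^S_{m-2n+2}$ which lies in the image of
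\[
(b\circ\mathrm{ev})_*\colon\ \pi^S_{m-n+2}(\Sigma\Omega Y)\longrightarrow\pi^S_{m-n+2}(S^n).
\]
\end{lem}

\begin{proof}
Let $L$ be the space of paths in $Y$ which start at a base point in $\partial B$, and let $F\subset L$ consist of the paths which end in $W$. Straight paths in $B$ give an inclusion $(B,\partial B)\subset(L,F)$. Under $\pi_m(Y,W)\cong\pi_{m-1}(F)$, the map $c$ is induced by $S^{n-1}=\partial B\subset F$.

The space $L$ is contractible and the path fibration is trivial over $B$. Hence $\Sigma F\simeq S^n\wedge(\Omega Y)^+$ and
\[
\Sigma(F/S^{n-1})\simeq S^n\wedge\Omega Y .
\]
The same construction applies to $S^n=B/\partial B$, with $W$ replaced by a point. So $b$ induces a map $\phi\colon(F,S^{n-1})\to(\Omega S^n,S^{n-1})$, which becomes $1\wedge\Omega b$ on the suspended quotients.

If $c(\beta)=0$, then $\beta$ is the boundary of some $z\in\pi_m(F,S^{n-1})$. Recall that
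\[
\Omega S^n\simeq S^{n-1}\cup_{[\iota,\iota]}e^{2n-2}\cup e^{3n-3}\cup\cdots .
\]
For $m\le3n-5$ the Blakers--Massey theorem gives
\[
\pi_m(\Omega S^n,S^{n-1})\cong\pi_m(D^{2n-2},S^{2n-3})=\pi_{m-1}(S^{2n-3}).
\]
Let $\gamma$ correspond to $\phi_*z$. Then $\beta=[\iota,\iota]\circ\gamma$.

Now collapse $S^{n-1}$ and stabilize. The class $z$ becomes an element of $\pi^S_{m-n+1}(\Omega Y)$. Its image under $\Omega b$ is $\pm\gamma$ on the bottom cell of $\Omega S^n$. Suspending once and evaluating, we obtain the claim.
\end{proof}

\begin{lem}\label{Yn}
For each $n\ge10$ there is a closed simply connected $n$-manifold $Y_n$ such that:
\begin{enumerate}
\item[\textup{(i)}] $2\alpha=\mu\circ\eta_{n-2}$ for some $\mu\in\pi_{n-2}(W)$; in particular $4\alpha=0$;
\item[\textup{(ii)}] $c$ is injective if $m=2n-1$, and also if $n$ is even and $m\le3n-5$.
\end{enumerate}
\end{lem}

\begin{proof}
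Embed the Moore space $M=S^4\cup_2e^5$ in $S^{n+1}$, and let $Y=Y_n$ be the boundary of a smooth regular neighbourhood. By general position, $Y$ and the complement of the neighbourhood are simply connected. By Alexander duality this complement is homotopy equivalent to $M'=S^{n-5}\cup_2e^{n-4}$.

The inclusions of $Y$ into the two sides give a map $\varphi\colon Y\to M\times M'$. By Mayer--Vietoris, its components induce an isomorphism $\widetilde H_*(W)\cong\widetilde H_*(M)\oplus\widetilde H_*(M')$. So $W$ has the homotopy type of a complex of dimension $n-4$. The pair $(M\times M',M\vee M')$ is $(n-2)$-connected, so we may assume that $\varphi(W)\subset M\vee M'$. Then $\varphi|\colon W\to M\vee M'$ is a homology equivalence, and hence a homotopy equivalence.

(i) Since $\varphi$ is defined on $B$, the class $\alpha$ vanishes in $M\times M'$. So it lifts to the homotopy fibre $\Phi\simeq\Sigma(\Omega M\wedge\Omega M')$ of the inclusion $M\vee M'\subset M\times M'$. This fibre is $(n-3)$-connected, and $H_{n-1}(\Phi)\cong\mathrm{Tor}(\Z_2,\Z_2)=\Z_2$. Thus twice the lifted class lies in the kernel of the Hurewicz homomorphism. By J.\,H.\,C.\ Whitehead's exact sequence, this kernel is $\pi_{n-2}(\Phi)\circ\eta_{n-2}$.

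(ii) Collapse the bottom cell of $M'$ and consider the composite
\[
Y\xrightarrow{\ \varphi\ }M\times M'\longrightarrow M\wedge S^{n-4}=S^n\cup_2e^{n+1}.
\]
It is constant on $W$, so it has the form $i\circ b$ with $i\colon S^n\to S^n\cup_2e^{n+1}$. In mod $2$ cohomology it pulls the bottom class back to the product of the generators of $H^4(Y;\Z_2)\cong\Z_2$ and $H^{n-4}(Y;\Z_2)\cong\Z_2$. This product is nonzero by Poincar\'e duality. Hence $i$ is homotopic to the inclusion of the bottom cell.

The composite also factors through the reduced diagonal $Y\to Y\wedge Y$. The reduced diagonal of a suspension is nullhomotopic, and therefore so is $i\circ b\circ\mathrm{ev}$. Consequently the element $\gamma$ of Lemma \ref{kerc} satisfies $i_*\gamma=0$, so it is divisible by $2$.

If $m=2n-1$, then $\gamma\in2\pi^S_1=0$. If $n$ is even, then $2[\iota,\iota]=0$ on $S^{n-1}$. Every element of $\pi_{m-1}(S^{2n-3})$ is a suspension in our range, so again $[\iota,\iota]\circ\gamma=0$.
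\end{proof}

\begin{proof}[Proof of Theorem \ref{roots}]
We use the following facts from Toda's book \cite[Theorem 10.3, Lemmas 6.4 and 10.7]{T}. The suspended classes $\sigma_j^2\in\pi_{j+14}(S^j)$ have orders $8,4,2$ for $j=14,15,16$, respectively, and
\[
\eta_{14}\circ\sigma_{15}^2=(\bar\nu_{14}+\varepsilon_{14})\circ\sigma_{22}=0 .
\]

(i) Take $Y=Y_{16}$ and $\beta=2\sigma_{15}^2\neq0$. Then $E\beta=0$, and $c(\beta)\ne0$ by Lemma \ref{Yn}(ii). Moreover
\[
\alpha\circ\beta=(2\alpha)\circ\sigma_{15}^2=\mu\circ\eta_{14}\circ\sigma_{15}^2=0 .
\]
So \eqref{want} holds.

(ii) Take $Y=Y_n$, put $j=n-1$, and let $\beta=[\iota,\iota]\circ\eta^2\in\pi_{2j+1}(S^j)$. Then $E\beta=0$. The Whitehead product $[\iota,\eta_j^2]=\beta$ vanishes only for $j\equiv2,3\ (4)$ and $j=5$ (see \cite[\S2]{GM}). So $\beta\ne0$, and $c(\beta)\ne0$ by Lemma \ref{Yn}(ii).

We have $\beta=\pm J(\partial'\eta_j^2)$, where $\partial'\colon\pi_{j+2}(S^j)\to\pi_{j+1}(SO(j))$ is the boundary homomorphism. This homomorphism factors through $\pi_{j+2}(SO(j+4)/SO(j))$, which is $\Z_8$ for $j\equiv1\ (4)$ \cite{P}. As $\eta_j^2$ has order $2$, it follows that $\beta=4\beta'$ for some $\beta'$. Hilton's formula \cite{H} gives
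\[
(4\iota)\circ\beta'=4\beta'+6\,[\iota,\iota]\circ h(\beta')=4\beta' ,
\]
where $h$ is the first Hopf--Hilton invariant. Hence $\alpha\circ\beta=(4\alpha)\circ\beta'=0$.

(iii) Let $Y$ be the connected sum of $Y_{15}$ and a lens space $S^{15}/\Z_k$, and put $\beta=4\sigma_{14}^2\neq0$. Then $E\beta=0$. The cover $\wY$ is a connected sum of $k$ copies of $Y_{15}$. Its class $\alpha$ is the sum of the corresponding classes of the summands, so $4\alpha=0$ and $\alpha\circ\beta=0$. Since $\beta$ is a suspension, $\beta\in P_k$.

Collapse $\wY$ onto one summand, by a map which is a diffeomorphism over a ball. This carries $c(\beta)$ to the corresponding class for $Y_{15}$, which is nonzero by Lemma \ref{Yn}(ii).
\end{proof}

\section{The minimum numbers MC and MCC for other domains}

We begin with a routine consequence of the stable theory. It is included to show that the dimension in Theorem \ref{gap} is the lowest possible.

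\begin{prop}\label{stable}
If $m\le2n-3$ and $\MC(f_1,f_2)<\infty$, then $\MC(f_1,f_2)=\MCC(f_1,f_2)=N_\infty(f_1,f_2)$.
\end{prop}

\begin{proof}
We use the relative form of the stable disjunction theorem (\cite{HQ}; see also \cite{C}, \cite{KW}). It states that, for $m\le 2n-3$, a pair on a compact $m$-manifold without coincidences on the boundary can be made coincidence free, relative to the boundary, if its class $\omega_\infty$ vanishes.

By \cite[5.1]{K3}, the contribution of each Nielsen class to $\omega_\infty(f_1,f_2)$ comes from an element of $\pi^S_{m-n}\cong\pi_{m-1}(S^{n-1})$. Choose a point in each essential class. Deform the pair near this point so that, on a small ball, it has a single coincidence point whose index is that element. Now delete these open balls. This does not change the bordism group in dimension $m-n$, and the remaining coincidence data are nullbordant. So they can be removed, and $\MC\le N_\infty$.
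\end{proof}

The rest of this section proves Theorem \ref{gap}. Put $d=n-1$ and $m=2d$. We construct $l$ coincidence points which can be removed, but only by turning one further Nielsen class into a sphere.

\medskip\noindent\textbf{The domain.}
We need a closed smooth manifold
\[
Z\simeq(S^d\vee S^d)\cup_\psi e^{2d},\qquad \psi=[e_1,e_2]+e_1\circ\beta,
\]
where $e_1,e_2$ are the inclusions and $\beta\in\pi_{2d-1}(S^d)$ is nonzero of finite order $\lambda$.

For odd $d\ne1,3,7$, take $Z=S^d\times S^d$. After a change of basis, $\psi$ has the required form with $\beta=[\iota,\iota]$.

Otherwise $d\equiv0\ (4)$, or $d\equiv2\ (8)$ and $d\ge10$. Take the sphere bundle $Z=S(\xi\oplus\R)$, where $\xi$ is a $d$-plane bundle over $S^d$ with Euler number $0$ and with $J(\xi)$ stably nontrivial. Then $\beta=\pm J(\xi)$ by \cite{JW}, and $\beta$ has Hopf invariant $0$, hence finite order. To find $\xi$, lift twice a generator of $\pi_{d-1}(SO)$ (if $4\mid d$), or the generator (if $d\equiv2\ (8)$), to $\pi_{d-1}(SO(d))$. Its stable $J$-image is nonzero by \cite{A}. Its Euler number is even, so it can be cancelled by a multiple of the tangent bundle.

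In all cases $\beta$ has Hopf invariant $0$, so $x\circ\beta$ is additive in $x$.

Put $X=(S^1\times S^{m-1})\#Z$ and $X_0=X\setminus\mathring D$. Then $X_0\simeq S^1\vee S^{m-1}\vee S^d\vee S^d$. Let $e_0$ denote the class of $S^{m-1}$. For a suitable generator $\zeta$ of $\pi_1(X)\cong\Z$ and suitable orientations, the boundary sphere represents
\begin{equation}\label{attach}
\zeta\cdot e_0-e_0+[e_1,e_2]+e_1\circ\beta .
\end{equation}

\medskip\noindent\textbf{The target.}
The group $G$ is free on the generators $t,s$ given by the circles in the two summands of $Y$. Put $\cC=\cC_G$ and $U=\wY\setminus G*$. Both $U$ and $\wY$ are increasing unions of punctured spheres, and both are homotopy equivalent to wedges of $d$-spheres. There is a split exact sequence
\[
0\longrightarrow R\longrightarrow\pi_d(U)\longrightarrow\pi_d(\wY)\longrightarrow0,
\]
where $R$ is free abelian on the $\iota_g$, $g\in G$.

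The open manifold $\wY$ has a vector field without zeros, so the first projection $\cC\to\wY$ has a section. Hence $\pi_*(U)$ injects into $\pi_*(\cC)$ as the kernel of this projection. Also $U\to\wY$ has a homotopy section. So $\pi_*(\cC)\to\pi_*(\wY^2)$ is onto, and its kernel is that of $\pi_*(U)\to\pi_*(\wY)$. In particular $\Pi_G$ injects into $\pi_{m-1}(\cC)$, and we identify each obstruction with its boundary. The local classes are then the elements $\iota_g\circ\gamma$.

The homeomorphism $\tau=(t,1)$ of $\cC$ acts on $\pi_*(U)\subset\pi_*(\cC)$. It preserves Whitehead products and compositions, and acts trivially on $\pi_d(U)/R$. Moreover $\tau\iota_g=\iota_{gt^{-1}}$.

Let $A,A'\subset Y$ be the spheres $\{\mathrm{pt}\}\times S^d$ in the two summands, chosen to miss the base point. Represent $t$ by a loop which crosses $A$ once and misses $A'$. Its lift $\ell$ from $*$ to $t*$ crosses exactly one lift $\widetilde A$ of $A$. Let $a_i\in\pi_d(U)$ be the class of $s^i\widetilde A$, let $q\in\pi_d(U)$ be the class of a lift $\widetilde A'$ of $A'$, and put $r_i:=\iota_{s^i}$.

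The homotopy $\ell\times s^i\widetilde A$ in $\wY^2$ meets $\Delta_g$ only for $g=s^i$, and then once and transversely. The homotopy $\ell\times\widetilde A'$ meets no $\Delta_g$. So, with a suitable orientation of $A$,
\begin{equation}\label{tau}
\tau a_i=a_i+r_i,\qquad\tau q=q .
\end{equation}

The sphere $\widetilde A'$ has intersection number $\pm1$ with a line covering the second circle. Hence we can write $\pi_d(U)=\Z q\oplus V\oplus R$, where $V$ is free abelian. By Hilton's theorem \cite{H},
\begin{equation}\label{hilton}
\Gamma:=\Ker\bigl(\pi_{m-1}(U)\to\pi_{m-1}(\wY)\bigr)=[q,R]\oplus[V,R]\oplus\Gamma_R .
\end{equation}
Here $[q,R]\cong R$, $[V,R]\cong V\otimes R$, and $\Gamma_R=\pi_{m-1}(\bigvee_GS^d)$ is the part carried by the spheres $\iota_g$.

\medskip\noindent\textbf{The pair and its obstructions.}
We consider maps to $Y^2$ which send $\zeta$ to $\tau$. They correspond to equivariant maps of the universal covers. An equivariant map from $\widetilde X_0$ to one of the simply connected spaces $\cC$ or $\wY^2$ is determined, up to equivariant homotopy, by the images of $e_0,e_1,e_2$. These images can be chosen freely. Define a map to $\cC$ by
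\[
e_0\mapsto z_0:=[\lambda q,a_0]+\sum_{i=1}^la_i\circ\beta,\qquad e_1\mapsto\lambda q,\qquad e_2\mapsto0 .
\]
By \eqref{attach} and \eqref{tau}, and since $\lambda\beta=0$, its boundary value is $\lambda[q,r_0]+\sum_{i=1}^l r_i\circ\beta$. This vanishes in $\wY^2$. So the map extends over $D$ and defines a pair $f=(f_1,f_2)\colon X\to Y^2$.

The equivariant maps $\widetilde X_0\to\cC$ which are homotopic to this one in $\wY^2$ are given by the triples
\[
(z_0+z,\ \lambda q+x,\ y),\qquad z\in\Gamma,\quad x,y\in R .
\]
Every such homotopy extends over $D$. Hence the obstructions of $f$ are precisely the elements
\begin{equation}\label{theta}
\theta(z,x,y)=\lambda[q,r_0+y]+\sum_{i=1}^lr_i\circ\beta+(\tau-1)z+[x,y]+x\circ\beta .
\end{equation}

\medskip\noindent\textbf{Proof that $\MC(f_1,f_2)=l$.}
We have $\theta(0,0,-r_0)=\sum_{i=1}^l r_i\circ\beta$, so $\MC\le l$ by Lemma \ref{count}.

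Conversely, suppose that $\theta=\theta(z,x,y)$ is a sum of local classes. Then $\theta\in\Gamma_R$. Write $z=[q,y']+z'+z''$ according to \eqref{hilton}. The $[V,R]$-component of $\theta$ is $(1\otimes(\tau-1))z'$. Since $\tau$ permutes the basis of $R$ with infinite orbits, $1\otimes(\tau-1)$ is injective, and so $z'=0$. The other two components of \eqref{theta} now give
\[
\lambda(r_0+y)+(\tau-1)y'=0,\qquad
\theta=\sum_{i=1}^lr_i\circ\beta+(\tau-1)z''+[x,y]+x\circ\beta .
\]
Apply the folding map $\bigvee_GS^d\to\bigvee_{G/\langle t\rangle}S^d$, and denote images by a bar. This map annihilates the image of $\tau-1$. The first equation yields $\bar y=-\bar r_0$, because $\pi_d$ of the folded wedge is torsion free. The second becomes
\[
\bar\theta=\sum_{i=1}^l\bar r_i\circ\beta-[\bar x,\bar r_0]+\bar x\circ\beta .
\]
The Hilton decomposition of $\bar\theta$ contains no Whitehead product of two different spheres, since $\theta$ is a sum of local classes. The same is true of $\bar x\circ\beta$, by additivity. Therefore $\bar x\in\Z\bar r_0$.

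The cosets $s^i\langle t\rangle$, $0\le i\le l$, are distinct. So $\bar\theta$ has the nonzero component $\beta$ on each of the spheres $\bar r_1,\dots,\bar r_l$. A local class contributes to only one sphere. Hence at least $l$ local classes are needed, and $\MC\ge l$ by Lemma \ref{count}.

\medskip\noindent\textbf{Proof that $\MCC(f_1,f_2)=1$.}
We have $\theta(0,\,-\sum_{i=1}^l r_i,\,0)=[\lambda q,r_0]$. Represent this class by the standard Whitehead map $S^{2d-1}\to S^d\vee S^d$, followed by a map $\lambda q$ into $U$ on the first sphere and by the boundary of a small ball around $*$ on the second.

Contract the second sphere inside the ball, so that exactly one of its points passes through $*$, and does so once. What remains is the Whitehead map followed by the projection to the first sphere, and this is nullhomotopic in that sphere. Together these homotopies give a map $(D,\partial D)\to(\wY,U)$ which represents the obstruction. Its coincidence set is the preimage of one point under the Whitehead map. This is a $(d-1)$-sphere, and hence connected.

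As in Lemma \ref{count}, we may substitute this map on $D$. Thus $\MCC\le1$. Finally $\MCC\neq0$, because $\MC=l>0$. This proves Theorem \ref{gap}. \qed

\begin{thebibliography}{KW}
\bibitem[A]{A} J.\,F. Adams, On the groups $J(X)$, IV, \emph{Topology} 5 (1966), 21--71.
\bibitem[C]{C} M.\,C. Crabb, The homotopy coincidence index, \emph{J. Fixed Point Theory Appl.} 7 (2010), 1--32.
\bibitem[FH]{FH} E. Fadell and S. Husseini, Fixed point theory for non-simply connected manifolds, \emph{Topology} 20 (1981), 53--92.
\bibitem[G]{G} T. Ganea, A generalization of the homology and homotopy suspension, \emph{Comment. Math. Helv.} 39 (1965), 295--322.
\bibitem[GM]{GM} M. Golasi\'nski and J. Mukai, Gottlieb groups of spheres, \emph{Topology} 47 (2008), 399--430.
\bibitem[H]{H} P.\,J. Hilton, On the homotopy groups of the union of spheres, \emph{J. London Math. Soc.} 30 (1955), 154--172.
\bibitem[HQ]{HQ} A. Hatcher and F. Quinn, Bordism invariants of intersections of submanifolds, \emph{Trans. Amer. Math. Soc.} 200 (1974), 327--344.
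\bibitem[JW]{JW} I.\,M. James and J.\,H.\,C. Whitehead, The homotopy theory of sphere bundles over spheres (I), \emph{Proc. London Math. Soc.} (3) 4 (1954), 196--218.
\bibitem[K]{K} U. Koschorke, Nielsen coincidence numbers, Hopf invariants and spherical space forms, arXiv:1305.1673; \emph{Algebr. Geom. Topol.} 14 (2014).
\bibitem[K1]{K1} U. Koschorke, Nielsen coincidence theory in arbitrary codimensions, \emph{J. reine angew. Math.} 598 (2006), 211--236.
\bibitem[K2]{K2} U. Koschorke, Nonstabilized Nielsen coincidence invariants and Hopf--Ganea homomorphisms, \emph{Geom. Topol.} 10 (2006), 619--666.
\bibitem[K3]{K3} U. Koschorke, Geometric and homotopy theoretic methods in Nielsen coincidence theory, \emph{Fixed Point Theory Appl.} (2006), Article 84093; arXiv:math/0606026.
\bibitem[K4]{K4} U. Koschorke, Minimizing coincidence numbers of maps into projective spaces, \emph{Geom. Topol. Monogr.} 14 (2008), 373--391.
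\bibitem[K5]{K5} U. Koschorke, Minimum numbers and Wecken theorems in topological coincidence theory. I, \emph{J. Fixed Point Theory Appl.} 10 (2011); arXiv:1305.1664.
\bibitem[K6]{K6} U. Koschorke, Coincidences and secondary Nielsen numbers, arXiv:1503.05777.
\bibitem[KR]{KR} U. Koschorke and D. Randall, Kervaire invariants and selfcoincidences, \emph{Geom. Topol.} 17 (2013).
\bibitem[KW]{KW} J.\,R. Klein and B. Williams, Homotopical intersection theory I, \emph{Geom. Topol.} 11 (2007), 939--977.
\bibitem[P]{P} G.\,F. Paechter, The groups $\pi_r(V_{n,m})$ (I), \emph{Quart. J. Math. Oxford} (2) 7 (1956), 249--268.
\bibitem[T]{T} H. Toda, \emph{Composition methods in homotopy groups of spheres}, Ann. of Math. Studies 49, Princeton, 1962.
\end{thebibliography}

\end{document}
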